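\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Charting QCD$_3$ over the whole space of quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study three-dimensional $SU(N)_k$ gauge theory with $F$ fundamental fermions and an arbitrary Hermitian mass matrix. The phase diagrams proposed so far, with up to three distinct masses, are slices of one diagram, which we give in closed form. We derive it from the conjectured bosonic duals, and prove that near their critical points it is unchanged by higher-order terms of any degree in the classical potential. We also obtain constraints that use no duality and hold at finite $N$ and any $k$. The gapped phase with $q$ positive masses never contains a point where the $q$-th and $(q+1)$-th masses coincide. If it approaches such a point, the theory there is critical or has Goldstone bosons covering a definite Grassmannian. This ties the shape of the diagram to the order of the equal-mass transitions. Finally, a direct sigma-model calculation shows that the transitions between Grassmannians are first order, with no metastable states.
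\end{abstract}

\tableofcontents

\section{Introduction}

Chern-Simons-matter theories are among the few non-supersymmetric gauge theories whose strong dynamics admits detailed and testable proposals. Much of this rests on boson/fermion dualities \cite{Aharony,HS,BHS}. These led Komargodski and Seiberg \cite{KS} to a phase diagram for $SU(N)_k$ with $F$ fundamental fermions of equal mass.\footnote{As in \cite{KS,ABMN}, $k+F/2$ is an integer, a heavy fermion shifts $k$ by $\frac12\mathrm{sgn}(m)$, and we take $k\geq0$. We call the flavor symmetry $U(F)$, ignoring its global form and charge conjugation. We take $N\geq3$, since the symmetry is larger for $N=2$.} Argurio, Bertolini, Mignosa and Niro \cite{ABMN}, and independently Baumgartner \cite{B1}, extended the diagram to two families of fermions with different masses. Khalil and Tatar treated three families \cite{KT}, to our knowledge the largest number considered at finite $N$.

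These works share three limitations. They proceed case by case, and the required data grow exponentially with the number of families \cite{B1}. The bosonic vacuum analysis stops at quartic order, and the effect of higher terms was left open in \cite{ABMN}. Finally, at small masses the diagrams rest on the dualities themselves. Both \cite{ABMN} and \cite{B1} ask for a sigma-model derivation of the transitions between Grassmannians, and \cite{B1} asks for a fermionic reason why two families never condense together.

In this work we address all three. We give one formula for the phase at any Hermitian mass matrix $M$. We derive it from the bosonic duals, allowing every higher-order potential term that is covariant under $U(F)$. We then show that much of its structure is forced by the fermionic theory alone.

The last step uses the non-renormalization of Chern-Simons terms for background fields \cite{CH,CDFKS}. The idea that such responses force singular loci in a space of couplings is known \cite{HKT}, also when a symmetry acts on the couplings \cite{LES,JTVP}. The closest gauge theory argument is that of Dumitrescu, Niro and Thorngren \cite{DNT}, who constrain massless QED$_3$ by following a large-mass phase to the origin along time-reversal invariant rays. Our argument follows every large-mass phase of QCD$_3$, and needs neither time reversal nor a positive measure.

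We first recall the known diagrams. Section \ref{results} states our results and the assumptions behind each. Section \ref{derivations} contains the checks and proofs, and section \ref{outlook} the remaining questions. Appendix \ref{sextic} treats sextic potentials far from the critical points.

\subsection{Review of the known phase diagrams}

Throughout, we write
\begin{equation}
q_*=\frac F2-k\,,\qquad \Gr(a,d)=\frac{U(d)}{U(a)\times U(d-a)}\,.
\end{equation}
For $M=m\one$ the proposal of \cite{KS} is the following.
\begin{enumerate}
\item If $k\geq F/2$, one transition at $m=m_+$ separates the topological phases $SU(N)_{k\pm F/2}$. Its dual is $U(F/2+k)_{-N}$ with $F$ scalars.
\item If $k<F/2$, and $F$ is below a critical value, the two topological phases are separated by an interval $m_-<m<m_+$. It hosts a sigma model $\sigma$ on $\Gr(q_*,F)$, with a Wess-Zumino term of coefficient $N$. The duals at $m_\pm$ are $U(F/2\pm k)_{\mp N}$ with $F$ scalars.
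\end{enumerate}
With two families there are three diagrams, depending on $k$ \cite{ABMN}. With three families there are six \cite{KT}.

At large $N$ with $k$ and $F$ fixed, Armoni, Dumitrescu, Festuccia and Komargodski found instead a sequence of first-order transitions through all the $\Gr(q,F)$, each accompanied by $SU(N)_{q-q_*}$ \cite{ADFK}. The two-family version is in \cite{B2}. Recently, the $k=0$ Grassmannian was also derived in a strong background magnetic field \cite{DM}.

\section{The phase diagram for a general mass matrix}
\label{results}

Let $m_1\geq\dots\geq m_F$ be the eigenvalues of $M$. We compare the $i$-th eigenvalue with a threshold $t_i$ and count how many lie above theirs:
\begin{equation}
q=\#\{\,i:\ m_i>t_i\,\}\,,\qquad
t_i=\begin{cases}m_- & i\leq q_*\,,\\ m_+& i>q_*\,.\end{cases}
\label{rule}
\end{equation}
Since $m_i-t_i$ is non-increasing, the indices counted are $1,\dots,q$. Let $d$ be the multiplicity of the eigenvalue $m_q$, and let $a$ be the number of its copies among $m_1,\dots,m_q$. Away from the transition walls $m_i=t_i$, the low-energy theory we propose is
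\begin{equation}
SU(N)_{q-q_*}\ \otimes\ \Gr(a,d)\,,
\label{phase}
\end{equation}
with a Wess-Zumino term of coefficient $N$. The Grassmannian is a point unless $0<q<F$ and $m_q=m_{q+1}$.

The diagram is meant up to a continuous change of mass coordinates that commutes with $U(F)$. Theorem \ref{bos} below constructs these coordinates in the bosonic duals.

\subsection*{$k\geq F/2$}

All thresholds equal $m_+$, so $q$ is the number of positive eigenvalues of $M-m_+\one$. There are $F+1$ gapped phases and no Goldstone phase.

\subsection*{$0\leq k<F/2$}

A Grassmannian requires $t_q<m_q=m_{q+1}<t_{q+1}$, and hence $q=q_*$. Goldstone bosons therefore occur exactly on the locus
\begin{equation}
m_-<m_{q_*}=m_{q_*+1}<m_+\,,
\label{locus}
\end{equation}
and never together with a non-trivial Chern-Simons theory. This locus has codimension three in the space of Hermitian matrices. All the sigma-model regions of \cite{KS,ABMN,B1,KT} are slices of it.

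Consider $s$ families with multiplicities $d_\alpha$ and masses $m_{(\alpha)}$. For a set $I$ of families write $d_I=\sum_{\beta\in I}d_\beta$. The $s$-dimensional diagram has $2^s$ gapped regions $SU(N)_{d_I-q_*}$, one for each $I$. It also has one sigma-model region for each pair $(I,\alpha)$ with $\alpha\notin I$ and
\begin{equation}
d_I<q_*<d_I+d_\alpha\,,\qquad\text{with target space}\quad \Gr(q_*-d_I,\,d_\alpha)\,.
\label{families}
\end{equation}
In that region $m_-<m_{(\alpha)}<m_+$, the masses in $I$ lie above $m_{(\alpha)}$, and the others lie below.

\subsection*{The bosonic duals to all orders}

Take a $U(n)$ Chern-Simons theory with $F$ fundamental scalars. Arrange them in an $F\times n$ matrix $\phi$, so that $X=\phi\phi^\dagger$ is non-negative with rank at most $\rho=\min(n,F)$. With $\mu$ the Hermitian matrix of squared masses, the potential is
\begin{equation}
V=\Tr\mu X+\lambda(\Tr X)^2+\widetilde\lambda\,\Tr X^2+R(X,\mu)\,,\qquad
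\widetilde\lambda>0\,,\quad \widetilde\lambda+\rho\lambda>0\,.
\label{V}
\end{equation}
The inequalities are those of \cite{ABMN}, where $R=0$. Here $R$ is any real-valued polynomial in traces of products of $X$ and $\mu$, with all terms of total degree at least three. It includes sextic and higher couplings of either sign. It also includes the flavor-breaking couplings induced by the masses, such as $\Tr\mu X^2$ and $\Tr\mu X\mu X$.

\begin{theorem}\label{bos}
For every $R$ there is a $U(F)$-equivariant homeomorphism $\mu\mapsto Y$ between neighborhoods of the origin, preserving eigenspaces and the order of eigenvalues, with the following property. Let $y_1\leq\dots\leq y_F$ be the eigenvalues of $Y$. The minima of $V$ over a fixed small neighborhood of $X=0$ form a single orbit of the flavor symmetry of $\mu$. It is the orbit of $X=\diag(x_i)$, in the eigenbasis of $Y$, with
\begin{equation}
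x_i=\frac{\max(-y_i,0)}{2\widetilde\lambda}\quad(i\leq\rho)\,,\qquad x_i=0\quad(i>\rho)\,.
\label{xy}
\end{equation}
If $y_1,\dots,y_\rho$ are non-zero, every scalar fluctuation is massive except for gauge and Goldstone modes. For $R=0$ these statements hold for all $\mu$ and $X$.
\end{theorem}

For $n=F/2\pm k$ this gives exactly \eqref{rule} and \eqref{phase}. Theorem \ref{bos} concerns the classical potential, as does the analysis of \cite{ABMN}. As a claim about QCD$_3$, the rule \eqref{rule} inherits the conjectural status of the dualities.

\subsection*{Constraints that need no duality}

Call $M$ \emph{regular} if, in a neighborhood of it, the theory on $\mathbb R^3$ has a unique gapped vacuum whose correlators depend smoothly on $M$. Call a vacuum \emph{critical} if it has massless degrees of freedom other than Goldstone bosons of the flavor symmetry. We make two standard physical assumptions.
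\begin{itemize}
\item[(A1)] Pure $SU(N)$ Yang-Mills-Chern-Simons theory has a unique gapped vacuum on $\mathbb R^3$ at every level, including zero. Thus $M$ is regular when all $|m_i|$ exceed some $m_0$.
\item[(A2)] The vacua at masses close to $M_0$ arise by perturbing the low-energy theories of the vacua at $M_0$.
\end{itemize}
Let $\T_q$ be the connected component of the regular set that contains the matrices with all $|m_i|>m_0$ and exactly $q$ positive eigenvalues. It is the semiclassical phase $SU(N)_{q-q_*}$, continued as far into strong coupling as it exists.

\begin{theorem}\label{nocross}
For $0<q<F$, every $M\in\T_q$ satisfies $m_q>m_{q+1}$.
\end{theorem}

\begin{theorem}\label{boundary}
Let $0<q<F$, and let diagonal ordered matrices $M_\ell\in\T_q$ converge to $M_0$, where $m_q=m_{q+1}$. Let $G$ be the flavor symmetry of $M_0$ and $K=G\cap\big(U(q)\times U(F-q)\big)$, so that $G/K=\Gr(a,d)$. Then at $M_0$ there is either a critical vacuum, or a vacuum that breaks $G$ to a subgroup $H$ with
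\begin{equation}
U(1)^F\subset H\subset K\,.
\label{HK}
\end{equation}
In the second case there are at least $2a(d-a)$ Goldstone bosons, a Wess-Zumino term of coefficient $N$, and the topological theory $SU(N)_{q-q_*}$. If moreover the $M_\ell$ are invariant under $K$, then $H=K$ and the low-energy theory is exactly \eqref{phase}.
\end{theorem}

We say that \emph{the level changes one unit at a time} if there are matrices $D_\ell\to0$ with the following property. On each line $M=m\one+D_\ell$, all but finitely many points lie in one of the $\T_q$, and $q$ jumps by at most one at each exceptional point.

\begin{theorem}\label{order}
Let $F\geq2$ and suppose that the level changes one unit at a time. Then either equal-mass QCD$_3$ has a critical vacuum for some $m$, or for every $0<q<F$ it has, for some $m$, a vacuum with $SU(N)_{q-q_*}$ and at least $2q(F-q)$ Goldstone bosons.
\end{theorem}

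The first alternative is realized by the scenario of \cite{KS} with continuous transitions, and the second by the cascade of \cite{ADFK}. Under the stated hypothesis, $F-1$ distinct symmetry-breaking vacua are thus unavoidable even at finite $N$, unless there is a critical point.

\section{Consistency checks and derivations}
\label{derivations}

\subsection{Asymptotic phases: matching fewer families}

Sending $m_1\to+\infty$ maps $(F,k,q_*)$ to $(F-1,k+\frac12,q_*-1)$. In \eqref{rule} it deletes the first mass and the first threshold, and lowers $q$ by one. The remaining thresholds are those of the new theory, and $q-q_*$ is unchanged. Sending $m_F\to-\infty$ maps $(F,k,q_*)$ to $(F-1,k-\frac12,q_*)$ and deletes the last mass and threshold, again with $q-q_*$ unchanged. The rule makes sense for either sign of $k$, so by induction it is consistent with every decoupling limit.

For two families with $d_1=p\leq F/2$ and $d_2=F-p$, equation \eqref{families} allows only
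\begin{center}
\begin{tabular}{cccc}
$(I,\alpha)$ & condition & target space & name in \cite{ABMN}\\ \hline
$(\emptyset,2)$ & $0<q_*<F-p$ & $\Gr(F/2-k,F-p)$ & $\sigma_{23}$\\
$(\emptyset,1)$ & $0<q_*<p$ & $\Gr(F/2-k,p)$ & $\sigma_{43}$\\
$(\{1\},2)$ & $p<q_*$ & $\Gr(F/2+k,F-p)$ & $\sigma_{14}$
\end{tabular}
\end{center}
where we used $\Gr(a,d)\cong\Gr(d-a,d)$. With the four gapped regions, these are the three diagrams of \cite{ABMN}.

For three families with $d_1\leq d_2\leq d_3\leq F/2$, let $q_*$ lie in the intervals $(0,d_1)$, $(d_1,d_2)$, $(d_2,d_3)$ and $(d_3,F/2]$ in turn. Then \eqref{families} has $3$, $4$, $5$ and $6$ solutions. If instead $d_1+d_2<q_*<d_3$, it has $4$. These are the numbers of three-dimensional sigma-model regions in the five cases with $k<F/2$ in \cite{KT}, and the target spaces agree.

The large $N$ theory obeys the same rule with other thresholds. For masses of order $1/N$ in units of the strong scale, the vacua of \cite{ADFK,B2} are labelled by signs $\eta_i$. They have level $k+\frac12\sum\eta_i$ and energy
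\begin{equation}
c_1\Big(\sum_i\eta_i\Big)^2-\sum_i(c_2m_i+c_3k)\,\eta_i\,,\qquad c_1,c_2>0\,.
\end{equation}
With $q$ positive signs, the energy is lowest when they sit on the $q$ largest masses. Passing from $q=i-1$ to $q=i$ then costs $2c_2(t_i-m_i)$, with $t_i=[2c_1(2i-F-1)-c_3k]/c_2$. We recover \eqref{rule} and \eqref{phase} with equally spaced thresholds.

\subsection{$k=0$: time reversal and paired masses}

For $k=0$ we have $q_*=F/2$ and $m_-=-m_+$. Time reversal sends $m_i\to-m_{F+1-i}$. In \eqref{rule} this sends $q\to F-q$ and reverses the level, as it must.

If the spectrum of $M$ is symmetric under $m\to-m$, the fermion determinant is non-negative. The Vafa-Witten theorem \cite{VW} then forbids spontaneous breaking of the remaining flavor symmetry, provided no mass vanishes. For such spectra $m_{F/2}\geq0\geq m_{F/2+1}$, so \eqref{rule} gives $q=F/2$. The vacuum is symmetric and trivially gapped unless $2a$ masses vanish, in which case we find $\Gr(a,2a)$. The check made in \cite{ABMN} along one line therefore holds for all paired masses.

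\subsection{Dual bosonic theories: proof of Theorem \ref{bos}}
\label{bosproof}

Write $\|X\|^2=\Tr X^2$ and $\gamma=\min(\widetilde\lambda,\widetilde\lambda+\rho\lambda)>0$. Since $(\Tr X)^2\leq\rho\|X\|^2$, the two quartic terms in \eqref{V} add up to at least $\gamma\|X\|^2$. For $\|X\|,\|\mu\|\leq\epsilon$ we have $R(X,\mu)-R(0,\mu)=O(\epsilon)\|X\|(\|X\|+\|\mu\|)$. Hence, for small $\epsilon$,
\begin{equation}
V(X)-V(0)\geq\|X\|\left(\tfrac12\gamma\|X\|-2\|\mu\|\right).
\end{equation}
Every minimum over $\|X\|\leq\epsilon$ thus obeys $\|X\|\leq4\|\mu\|/\gamma$. We take $\mu$ small enough that this is less than $\epsilon$. If $R=0$, all $O(\epsilon)$ terms below vanish and no smallness is needed.

\paragraph{The condensate commutes with the masses.}
The gradient with respect to $X$ is $\nabla V=\mu+2\lambda(\Tr X)\one+2\widetilde\lambda X+\nabla R$. Here $\nabla R$ is a sum of words in $X$ and $\mu$ multiplied by traces, each term having total degree at least two. The commutator of $X$ with a word is a sum of terms $w[X,\mu]w'$. Therefore
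\begin{equation}
[X,\nabla V]=(1+L)\,[X,\mu]\,,
\label{comm}
\end{equation}
where $L$ is a linear map on matrices, depending on $X$ and $\mu$, of norm $O(\epsilon)$. Under $X\to e^{t\xi}Xe^{-t\xi}$, with $\xi$ anti-Hermitian, we have $dV/dt=\Tr\xi[X,\nabla V]$. At a minimum this vanishes for all $\xi$. Since $1+L$ is invertible, $[X,\mu]=0$.

\paragraph{The lightest scalars condense.}
Diagonalize both matrices, with $\mu_1\leq\dots\leq\mu_F$. The potential becomes a polynomial $v(x,\mu)$, invariant under simultaneous permutations of $x$ and $\mu$. Let $\tau$ exchange $x_i$ and $x_j$. The polynomial $v(x,\mu)-v(\tau x,\mu)$ vanishes when $x_i=x_j$, and also when $\mu_i=\mu_j$, so it is divisible by both differences. The term $\Tr\mu X$ contributes $1$ to the quotient and $R$ contributes no constant:
\begin{equation}
v(x,\mu)-v(\tau x,\mu)=(x_i-x_j)(\mu_i-\mu_j)\big(1+O(\epsilon)\big)\,.
\label{swap}
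\end{equation}
At a minimum this cannot be positive. After a permutation among equal $\mu_i$, we thus have $x_1\geq\dots\geq x_F$. The rank condition gives $x_i=0$ for $i>\rho$.

\paragraph{The change of coordinates.}
We are left with $x_1,\dots,x_\rho\geq0$, which satisfy the rank condition automatically. The Hessian of $v$ in these variables is at least $2\gamma-O(\epsilon)>0$. The minimum is therefore unique and continuous in $\mu$. With $\nu_i=\partial v/\partial x_i$, it is characterized by
\begin{equation}
x_i\geq0\,,\qquad \nu_i\geq0\,,\qquad x_i\nu_i=0\qquad(i\leq\rho)\,.
\label{KKT}
\end{equation}
Write $R_i=\partial R/\partial x_i$ and define, for all $i$,
\begin{equation}
y_i=\mu_i+2\lambda\sum_jx_j+R_{\min(i,\rho)}(x,\mu)\,.
\label{ydef}
\end{equation}
For $i\leq\rho$ we have $y_i=\nu_i-2\widetilde\lambda x_i$, so \eqref{KKT} is equivalent to \eqref{xy}.

The polynomial $R_i-R_j$ has no constant or linear terms, and it vanishes when $x_i=x_j$ and $\mu_i=\mu_j$ both hold. Hence
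\begin{equation}
R_i-R_j=O(\epsilon)(x_i-x_j)+O(\epsilon)(\mu_i-\mu_j)\,.
\label{Rdiff}
\end{equation}
For $i<\rho$, equation \eqref{xy} gives $|x_{i+1}-x_i|\leq|y_{i+1}-y_i|/2\widetilde\lambda$. Inserting this and \eqref{Rdiff} in \eqref{ydef}, we find
\begin{equation}
y_{i+1}-y_i=\big(1+O(\epsilon)\big)(\mu_{i+1}-\mu_i)\,.
\label{ymu}
\end{equation}
For $i\geq\rho$ this holds by definition. So $y$ and $\mu$ have the same ordering and the same degeneracies.

Conversely, take a small ordered $y$ and define $x$ by \eqref{xy}. Since $\partial R_i/\partial\mu_j=O(\epsilon)$, equation \eqref{ydef} has a unique small solution $\mu$ by the contraction principle, and it is continuous in $y$. This $\mu$ is ordered by \eqref{ymu}, and $x$ is its minimum by \eqref{KKT}. Thus $\mu\mapsto y$ is a local homeomorphism of ordered spectra. Because it preserves degeneracies, it extends to matrices by $U\diag(\mu_i)U^\dagger\mapsto U\diag(y_i)U^\dagger$.

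\paragraph{The spectrum.}
Assume that $y_1,\dots,y_\rho$ are non-zero, and let $r$ be the rank of $X$. Choose $\phi_{i\alpha}=\sqrt{x_i}\,\delta_{i\alpha}$. The unbroken $U(1)^F\times U(n-r)$ prevents quadratic mixing between the following four sets of modes $\delta\phi_{i\alpha}$, and between different modes within each of the last two.
\begin{itemize}
\item $i\leq r<\alpha$. These are gauge modes.
\item $i,\alpha\leq r$. Up to gauge modes, these vary the upper $r\times r$ block of $X$. On that block $\nabla V=0$ and the Hessian is at least $2\gamma-O(\epsilon)$.
\item $i,\alpha>r$. The squared mass is $\nu_i$. For $i\leq\rho$ it equals $y_i>0$. For $i>\rho$ we have $x_i=x_\rho=0$, and \eqref{Rdiff} gives $\nu_i\geq\nu_\rho>0$.
\item $\alpha\leq r<i$. These are the flavor rotations generated by $\xi=zE_{i\alpha}-\bar zE_{\alpha i}$, with $E_{i\alpha}$ a matrix unit. Since $[[\xi,X],\mu]=x_\alpha(\mu_\alpha-\mu_i)\xi$, equation \eqref{comm} gives
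\[
d^2V/dt^2=2|z|^2x_\alpha(\mu_i-\mu_\alpha)\big(1+O(\epsilon)\big)\,.
\]
This is positive unless $\mu_i=\mu_\alpha$, in which case the mode is a Goldstone boson.
\end{itemize}
This completes the proof. \qed

\paragraph{Matching the fermionic diagram.}
The gauge group is Higgsed to $U(n-r)$. If $r<n$ or $r=F$, equation \eqref{xy} makes $X$ a function of $Y$, and no flavor symmetry is broken. If $r=n<F$, symmetry can break only in the eigenspace of $y_n$. The vacua then form $\Gr(b,d)$, where $d$ is the multiplicity of $y_n$ and $b$ is the number of its copies among $y_1,\dots,y_n$.

Consider first the dual $U(F-q_*)_{-N}$. To linear order, covariance gives $\mu=\beta_1\,\delta M+\beta_2(\Tr\delta M)\one$ with $\delta M=M-m_+\one$. We orient the map as in \cite{ABMN}, so that $\beta_1>0$ and $\beta_1+F\beta_2>0$. Higher orders belong to $R$. We may then use $m_{F+1-i}=m_++y_i$ as mass coordinates, and
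\begin{equation}
r=\#\{\,i>q_*:\ m_i<m_+\,\}\,.
\end{equation}
This equals $F-q$ in the patch $m_{q_*}>m_-$, and everywhere if $q_*\leq0$. The topological theory is $U(q-q_*)_{-N}$, which is level/rank dual to $SU(N)_{q-q_*}$. The Grassmannian has $b=d-a$. This is \eqref{phase}.

For the dual $U(q_*)_N$ we set $m_i=m_--y_i$. In the patch $m_{q_*+1}<m_+$ we get $r=q$, $b=a$ and $U(q_*-q)_N\leftrightarrow SU(N)_{q-q_*}$, which is again \eqref{phase}. The two patches cover the whole diagram, since $m_{q_*}\leq m_-$ implies $m_{q_*+1}<m_+$, and they agree where they overlap.

\subsection{Flavor Hall levels: proofs of Theorems \ref{nocross}--\ref{order}}
\label{hall}

We return to the fermionic theory. For diagonal $M$, couple $U(1)^F$ to background fields $A_i$. At a regular point the flat-space effective action has a derivative expansion, which contains
\begin{equation}
\frac1{4\pi}\int\sum_{i,j}\kappa_{ij}(M)\,A_i\wedge dA_j\,.
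\label{kappa}
\end{equation}
We call the symmetric matrix $\kappa$ the Hall matrix. We fix a regularization that is independent of $M$ and preserves $U(F)$, in which a fermion of large negative mass induces no Chern-Simons term.

The Hall matrix is locally constant on regular diagonal masses \cite{CH,CDFKS}. Indeed, the masses can be made slowly varying functions of position without breaking $U(1)^F$. The term \eqref{kappa} is then gauge invariant only if $d\kappa_{ij}=0$.

We can therefore compute it as all $|m_i|\to\infty$. Each flavor of positive mass consists of $N$ fermions of unit charge, and contributes $N$. There is no mixed Chern-Simons term with the gluon, which is traceless. The remaining gapped gauge theory couples to the $A_i$ only through operators suppressed by the masses. With $q$ positive masses,
\begin{equation}
\kappa=\kappa^{(q)}\equiv N\,\diag(\underbrace{1,\dots,1}_{q},0,\dots,0)\,.
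\label{kq}
\end{equation}

\begin{proof}[Proof of Theorem \ref{nocross}]
Join $M$ to the large-mass region by a path in $\T_q$. Ordered eigenvalues are continuous, and the regular set is invariant under $U(F)$. The diagonal matrices of ordered eigenvalues therefore also form a path of regular points, along which $\kappa=\kappa^{(q)}$. Suppose that $m_q=m_{q+1}$ at its end. The exchange of these two flavors is then a symmetry of the theory, and of its vacuum, which is unique. This forces $\kappa_{qq}=\kappa_{q+1,q+1}$, contradicting \eqref{kq}.
\end{proof}

The proof also shows that the $\T_q$ are distinct, since $\Tr\kappa=Nq$ on $\T_q$.

\begin{proof}[Proof of Theorem \ref{boundary}]
Suppose that no vacuum at $M_0$ is critical. By (A2), and after passing to a subsequence, the vacua at $M_\ell$ come from one orbit $G/H$ of vacua at $M_0$. Its low-energy theory is a sigma model on $G/H$, possibly a point, together with a gapped sector.

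The perturbation $M_\ell-M_0$ induces a small potential on $G/H$. Its minimum is unique because $M_\ell$ is regular, so it is fixed by $U(1)^F$. A maximal torus has finitely many fixed points on $G/H$. We may thus assume that the minimum is the same point $\Omega$ for all $\ell$, and take $H$ to be its stabilizer. This gives $U(1)^F\subset H$.

Integrate out the gapped sector at $M_0$, and evaluate the sigma-model action at $\Omega$ with a background field for $H$. Its Chern-Simons term is given by an $H$-invariant quadratic form $Q$ on the Lie algebra of $H$. We claim that $Q$ restricts to $\kappa^{(q)}$ on the torus. At $M_\ell$, the Hall matrix is this restriction plus the contribution of the now massive Goldstone bosons. These all carry $U(1)^F$ charge, so they do not contribute at tree level. A parity-odd loop needs a vertex with an epsilon tensor, hence with at least three covariant derivatives. Such loops are suppressed by powers of the Goldstone masses over the sigma-model scale, and vanish as $\ell\to\infty$. Since the Hall matrix is $\kappa^{(q)}$ for every $\ell$, the claim follows.

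A closed subgroup of $U(F)$ containing $U(1)^F$ is generated by the unitary groups of the blocks of a partition of the flavors, together with some permutations. Every permutation in $H$ preserves $Q$, hence $\kappa^{(q)}$, hence the set $\{1,\dots,q\}$. This includes the transpositions inside each block, so no block meets both this set and its complement. Thus $H\subset K$, and $G/H$ fibers over $G/K=\Gr(a,d)$, which has dimension $2a(d-a)$.

An invariant form is determined by its restriction to a maximal torus. So $Q$ is $N$ times the trace form on the first $q$ flavors. By $G$-covariance, the sigma model contains a level $N$ Chern-Simons term for the composite $U(a)$ connection of $\Gr(a,d)$, which is the Wess-Zumino term of \cite{KS}. The gapped sector is not affected by the small perturbation, so its topological theory is that of $\T_q$. Finally, if $K$ preserves the $M_\ell$, it fixes the unique minimum $\Omega$, and so $H=K$.
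\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
For large $\ell$, the line $m\one+D_\ell$ lies in $\T_0$ for $m<-2m_0$ and in $\T_F$ for $m>2m_0$. Since $q$ moves in unit steps, the line meets each intermediate $\T_q$ at some $|m|\leq2m_0$. For each $q$, a subsequence of these points converges to a multiple of $\one$. Diagonalize them and apply Theorem \ref{boundary}, with $a=q$ and $d=F$.
\end{proof}

Two consequences for the two-family diagrams follow.

The first concerns double condensation. Consider a phase $\Gr(a_1,d_1)\times\Gr(a_2,d_2)$ at unequal masses, with both factors non-trivial and each carrying a Wess-Zumino term. Its entries $\kappa_{ii}$ vary within each of the two families, whereas those of \eqref{kq} vary within at most one. Such a vacuum can therefore never be a limit of the semiclassical phases. This answers the question of \cite{B1} for all vacua that border those phases, at any $k$.

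The second concerns the order of the transitions. The diagrams of \cite{ABMN} show $\T_{F-p}$ reaching the equal-mass line at a transition point, which is allowed there to be first order. For $p>0$ and $F-p\neq q_*$, Theorem \ref{boundary} says that this point has either a critical vacuum or a Goldstone vacuum accompanied by $SU(N)_{k+F/2-p}$. The latter does not occur in the scenario of \cite{KS}. Within that scenario, those diagrams therefore require the point to be critical. The same holds for \eqref{rule} at $m_+$ if $\min(F,F/2+k)\geq2$, and at $m_-$ if $F/2-k\geq2$.

\subsection{Perturbing the sigma models}
\label{nlsm}

We now work directly in a sigma model on $\Gr(a,d)$ at $M_0$. Its field is a projector $P$ of rank $a$ on $\mathbb C^d$. The target space alone does not distinguish $P$ from $\one-P$, but the Hall matrix does: we let $P$ project on the flavors with Hall level $N$. This supplies the distinction between positive and negative masses that was found missing in \cite{B1}.

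To first order, only the $d\times d$ block of a mass perturbation couples to $P$. We call it $\delta M$, with eigenvalues $\delta m_1\geq\dots\geq\delta m_d$. Symmetry fixes the leading Euclidean Lagrangian to be
\begin{equation}
\mathcal L=\frac f2\,\Tr(\partial P)^2-\chi\,\Tr(\delta M\,P)-c\,\Tr\delta M+\text{Wess-Zumino term}\,,\qquad f>0\,.
\end{equation}
Here $\chi$ is the non-singlet quark condensate, which we assume to be non-zero, as in \cite{KS}.

The potential is stationary when $[\delta M,P]=0$. Then $P$ projects on a set $S$ of $a$ eigenvectors of $\delta M$. Write the fluctuations as $e^{\pi-\pi^\dagger}Pe^{\pi^\dagger-\pi}$, with complex components $\pi_{ji}$ for $i\in S$ and $j\notin S$. The quadratic Lagrangian is
\begin{equation}
\sum_{i\in S,\ j\notin S}\Big(f\,|\partial\pi_{ji}|^2+\chi\,(\delta m_i-\delta m_j)\,|\pi_{ji}|^2\Big)\,.
\label{pions}
\end{equation}
If $\chi<0$, the stable vacuum assigns Hall level $N$ to the smallest masses. By section \ref{hall} it then belongs to no $\T_q$. A sigma model that borders $\T_q$ must therefore have $\chi>0$.

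For $\chi>0$, a stationary point has a tachyon unless $S$ consists of $a$ largest eigenvalues. This is Ky Fan's maximum principle \cite{Fan}; the analogous alignment at large $N$ appears in \cite{ADFK}. The only remaining freedom is the choice of an $a'$-plane in the $d'$-dimensional eigenspace of $\delta m_a$, where $a'$ counts the copies of $\delta m_a$ among the first $a$ eigenvalues. The vacua form $\Gr(a',d')$, in agreement with \eqref{phase}. On this submanifold the composite $U(a)$ connection reduces to the $U(a')$ one, so the Wess-Zumino coefficient is still $N$.

A complex scalar of mass $m$ contributes $-m^3/6\pi$ to the vacuum energy density. From \eqref{pions},
\begin{equation}
\delta E=-c\,\Tr\delta M-\chi\sum_{i\leq a}\delta m_i-\frac1{6\pi}\sum_{i\leq a<j}\left[\frac{\chi\,(\delta m_i-\delta m_j)}{f}\right]^{3/2}+O(\delta M^2)\,.
\label{energy}
\end{equation}
Apply this to $\sigma$ in the two-family plane, with $a=q_*$, $d=F$ and $\delta M=\delta\cdot\diag(\one_p,0)$. The sum of the $q_*$ largest eigenvalues is $\delta\min(p,q_*)$ for $\delta>0$. It vanishes for $\delta<0$, because $q_*\leq F-p$. Hence
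\begin{equation}
\frac{\partial E}{\partial\delta}\bigg|_{0^-}-\frac{\partial E}{\partial\delta}\bigg|_{0^+}=\chi\,\min(p,\,F/2-k)\,.
\end{equation}
The transition across $\sigma$ is first order. By \eqref{pions}, neither phase survives as a metastable state on the other side, just as for an isotropic ferromagnet when the field is reversed.

Equation \eqref{energy} also shows what replaces \eqref{rule} near $m_+$ if that transition is first order, with only $\sigma$ and $\T_F$ coexisting. The energy of $\T_F$ shifts by $-c'\,\Tr\delta M$ for some constant $c'$. To leading order the two phases therefore meet on the cone
\begin{equation}
(c'-c)\,\Tr\delta M=\chi\sum_{i\leq q_*}\delta m_i\,.
\label{cone}
\end{equation}
Across it the level jumps by $F/2+k$ at once, and the phases $\T_q$ with $q_*<q<F$ stay a finite distance from the transition point. For $k\geq F/2$ the corresponding wall is $\Tr\delta M=0$, and the level jumps by $F$.

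\section{Comments and outlook}
\label{outlook}

We have given a phase diagram for QCD$_3$ with any mass matrix and derived it from the bosonic duals, to all orders in the classical potential near their critical points. We have also identified the part of it that needs no duality. This part says where each semiclassical phase can exist, and which Grassmannian and Wess-Zumino term must appear if it ends on degenerate masses without becoming critical.

We have not derived the thresholds $t_i$ from the fermionic theory. They carry the dynamical information that distinguishes \cite{KS} from \cite{ADFK}. Nor have we decided the order of the equal-mass transitions. Theorem \ref{boundary} and equation \eqref{cone} turn that question into one about gapped phases: one splits the masses slightly and asks whether all intermediate Hall matrices appear. This may be easier to test on the lattice than a diverging correlation length.

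Theorem \ref{boundary} says nothing about vacua that border none of the $\T_q$, and it allows $H$ to be smaller than $K$ when no $K$-invariant approach exists. Excluding these possibilities requires dynamical input. Likewise, Theorem \ref{bos} covers the flavor-breaking couplings induced by the masses, but not independent flavor-breaking interactions.

It would be natural to repeat the analysis for orthogonal and symplectic gauge groups, and for adjoint matter. For real representations a generic mass matrix leaves no continuous flavor symmetry, so the Hall matrix would have to be replaced by discrete invariants or by the higher Berry phases of \cite{HKT}.

\appendix

\section{Sextic potentials at arbitrary masses}
\label{sextic}

For $R\neq0$, Theorem \ref{bos} is local. Here we consider the general $U(F)$-invariant sextic interaction,
\begin{equation}
R=h_1(\Tr X)^3+h_2\,\Tr X\,\Tr X^2+h_3\,\Tr X^3\,,
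\end{equation}
with no restriction on the size of $\mu$. Suppose that $V$ attains its minimum and that
\begin{equation}
\widetilde\lambda>0\,,\qquad h_2\geq0\,,\qquad 2h_2+3h_3\geq0\,.
\label{sexticcond}
\end{equation}
No further condition is placed on $\lambda$ or $h_1$. We show that every global minimum still describes either a $U(n-r)$ Chern-Simons theory with no spontaneous flavor breaking, or a single Grassmannian with the gauge group fully Higgsed.

Since $R$ does not depend on $\mu$, equations \eqref{comm} and \eqref{swap} hold with no corrections. A minimum can thus be taken diagonal, with $x_1\geq\dots\geq x_\rho\geq0$ and all other entries zero. If $\mu_i=\mu_j$ with $i,j\leq\rho$, then
\begin{equation}
\nu_i-\nu_j=(x_i-x_j)\Big[2\widetilde\lambda+2h_2\,\Tr X+3h_3(x_i+x_j)\Big]\,.
\label{bracket}
\end{equation}
By \eqref{sexticcond} the bracket is at least $2\widetilde\lambda+(2h_2+3h_3)(x_i+x_j)>0$. If $x_i>x_j$, a small transfer from $x_i$ to $x_j$ would lower $V$. Hence $x_i=x_j$.

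If the rank $r$ is smaller than $\rho$, or equals $F$, it follows that $X$ is constant on each eigenspace of $\mu$, so no flavor symmetry is broken. If $r=n<F$, only the eigenspace of $\mu_n$ can be split, and the orbit is one Grassmannian. This proves the claim. Far from the origin, $r$ may now jump through first-order transitions.

The last inequality in \eqref{sexticcond} cannot be dropped when $\rho\geq2$. Suppose that it fails, with $R>0$ for $X\neq0$. Take $\mu_1=\mu_2$ large and negative, and the other $\mu_i$ so large that those flavors do not condense. Then $\Tr X=x_1+x_2$ is large at the minimum, and the bracket in \eqref{bracket} is negative. At fixed $x_1+x_2$ the potential is lowest at $x_2=0$. The result is a $\mathbb{CP}^1$ sigma model together with a $U(n-1)$ Chern-Simons theory, a combination that \eqref{rule} never produces.

\end{document}
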